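\documentclass[reqno,tbtags,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\area}{\mathop{\mathrm{area}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\title[Period lattices of flexible polyhedral surfaces]{A short proof of the theorem on period lattices of flexible polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In 2013 A.\,A.~Gaifullin and S.\,A.~Gaifullin proved that the period lattice of a flexible two-periodic polyhedral surface in~$\R^3$ homeomorphic to a plane has at most one degree of freedom. Their proof combines places of fields with an induction that rebuilds the triangulation. We give a short proof that uses neither. It consists of an estimate for three vectors in~$\C^3$ and a count of signed areas. Self-intersecting and degenerate surfaces are included, and the same argument applies to surfaces of any topology that separate the space above them from the space below.
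\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite sheet in~$\R^3$ made of rigid polygons that are joined by hinges and repeat in two directions. When the sheet is folded so that it stays periodic, its two periods may change their lengths and the angle between them. The question is as follows.

\textit{How many of these three quantities can be varied independently?}

To make it precise, we use the terminology of~\cite{GG}. A \textit{$2$-periodic polyhedral surface\/} $(S,a,b)$ consists of a polyhedral surface $S\subset\R^3$ without boundary and linearly independent vectors $a$ and~$b$ such that the lattice $\Lambda=\langle a,b\rangle$ preserves~$S$ and $S/\Lambda$ is compact. A \textit{flex\/} is a continuous family $(S(t),a(t),b(t))$ of such triples that starts at $(S,a,b)$ and in which every face moves rigidly. Let $\G(S,a,b)$ be the set of Gram matrices $G=(g_{ij})$ of all pairs $a(t),b(t)$ that occur in flexes. We regard it as a subset of the space with coordinates $g_{11},g_{12},g_{22}$.

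\begin{theorem}[A.\,A.~Gaifullin and S.\,A.~Gaifullin~\cite{GG}]\label{theorem_main}
If $S$ is homeomorphic to a plane, then $\G(S,a,b)$ lies in a real affine algebraic variety of dimension one.
\end{theorem}

The purpose of this paper is to give a simpler proof. We prove the stronger form of the theorem, also due to~\cite{GG}, which covers all surfaces with given edge lengths, embedded or not, see Theorem~\ref{main_t}.

The subject goes back to Sabitov's theorem~\cite{Sab96} that a closed polyhedron keeps its volume when it flexes. Connelly, Sabitov, and Walz~\cite{CSW97} reproved it by showing that a place that is finite on the squared edge lengths is finite on the volume. The proof in~\cite{GG}, which is the only proof of Theorem~\ref{theorem_main} known to us, develops their method. A double induction removes empty triangles and flips edges chosen by a lemma of~\cite{CSW97}. It ends at certain special triangulations of the torus, which have to be classified, and the resulting statement on places is then converted into two coprime polynomial relations. Later Glazyrin and Pak~\cite[Theorem~A.2]{GP} showed that $2$-periodic surfaces of more complicated topology can have three degrees of freedom.

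In our proof the triangulation never changes. We let the surface go to infinity in~$\C^3$ with bounded edge lengths, and call a cycle of edges \textit{tame\/} if the inner products of its edges stay bounded. The boundaries of the triangles are tame, and the tame cycles through the highest edge can be merged into one. Repeating this step cancels all edges. It follows that a certain image of the surface in the plane has zero area, and this says that the unbounded part of~$G$ is a degenerate matrix. The only outside results needed are two textbook facts, stated in section~\ref{section_notation}.

Several ideas come from earlier work. The statement of our key lemma is modelled on \cite[Lemma~4.3]{GG}, with bounded sequences instead of finite values of a place. Ordering simplices by size and eliminating the largest one is A.\,A.~Gaifullin's method for the bellows conjecture in higher dimensions~\cite{Gai12}; a version with ordinary absolute values is given in~\cite{Gai17}. Lemmas~\ref{lem_three} and~\ref{lem_merge} are an elementary relative of his theorem on collapses of clique complexes. The fact that distances in an isotropic plane behave like distances on a line was applied to flexible polyhedra by Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS}. Cycles of zero signed volume attached to a point at infinity also appear, through the Bruhat--Tits tree, in Li's work on hyperbolic polyhedra~\cite{Li}. We use no result of these papers.

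The proof occupies sections~\ref{section_notation}--\ref{section_proof_lemma}. Section~\ref{section_examples} illustrates it, and section~\ref{section_compl} records two by-products.

\section{Examples}\label{section_examples}

For the Miura-ori folding, the Gram matrix moves along a hyperbola
$$
g_{12}=0,\qquad g_{11}(c-g_{22})=d,
$$
where $c$ and $d$ are positive constants, see~\cite[Section~2]{GG}. Real surfaces fill only a bounded arc, but the complex hyperbola has two ends. At one of them $g_{22}\to\infty$, while $(a,a)$ and $(a,b)$ stay bounded. At the other $g_{11}\to\infty$, while $(b,a)$ and $(b,b)$ stay bounded. Our key lemma says that this is the general picture: at infinity, some non-zero period has bounded inner products with all periods.

The theorem fails in~$\R^4$. Let $\varepsilon_j\in\{0,1\}$ be the parity of~$j$. The points
$$
(j\cos s,\ \varepsilon_j\sin s,\ k\cos t,\ \varepsilon_k\sin t),\qquad j,k\in\Z,
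$$
are the vertices of a $2$-periodic surface made of unit squares, and its Gram matrix $\mathrm{diag}(4\cos^2s,4\cos^2t)$ depends on two parameters. The dimension of the ambient space enters our proof only through Lemma~\ref{lem_three}.

\section{Notation}\label{section_notation}

Throughout sections~\ref{section_notation}--\ref{section_proof_lemma}, $K$ is a simplicial complex homeomorphic to~$\R^2$, on which the group $\Lambda=\langle\alpha,\beta\rangle\cong\Z^2$ acts freely by simplicial automorphisms~$T_\lambda$. The quotient $K/\Lambda$ is a surface with fundamental group~$\Z^2$, that is, a torus. Its $1$-skeleton is a finite graph~$\Gamma$, possibly with loops and multiple edges. We orient~$K$ and choose representatives $\Delta_1,\ldots,\Delta_r$ of the $\Lambda$-orbits of triangles.

The space $\C^3$ is given the \textit{bilinear\/} inner product $(\xi,\eta)=\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3$.

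\begin{defin}
A \textit{realization\/} of~$K$ is a mapping $\theta$ from the vertices of~$K$ to~$\C^3$ such that
$$
\theta(T_{m\alpha+k\beta}(v))=\theta(v)+ma+kb
$$
for some $a,b\in\C^3$ and all $v$, $m$, $k$. It is \textit{real\/} if it takes values in~$\R^3$. No injectivity or non-degeneracy is required.
\end{defin}

Once a realization is given, we use the letter $\lambda=m\alpha+k\beta$ also for the vector $ma+kb$. In the same way, an oriented edge $e$ of~$\Gamma$ stands for the vector $\theta(v)-\theta(u)$, where $[uv]$ is any edge of~$K$ over~$e$. The \textit{squared length\/} of~$[uv]$ is $(e,e)$. The Gram matrix~$G$ has the entries $g_{11}=(\alpha,\alpha)$, $g_{12}=(\alpha,\beta)$, $g_{22}=(\beta,\beta)$.

We shall use two standard facts.

(A) \textit{The closure, in the usual topology, of the image of a complex affine algebraic set under a polynomial mapping is an algebraic set.} This is a form of Chevalley's theorem, see~\cite[\S\,2C]{Mum}.

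(B) \textit{Let $p\colon K\to\R^2$ be linear on simplices, and let $p\circ T_\alpha=p+\xi$ and $p\circ T_\beta=p+\eta$ for linearly independent $\xi,\eta\in\R^2$. Then the signed areas of the triangles $p(\Delta_j)$ add up to $\pm\det(\xi,\eta)$.} Indeed, the induced mapping of tori $K/\Lambda\to\R^2/\langle\xi,\eta\rangle$ is an isomorphism on fundamental groups, so it has degree~$\pm1$.

\section{Main result}\label{section_main}

Assign a real number $l_{uv}$ to every edge $[uv]$ of~$K$. Let $\G(K,\Lambda,l)$ be the set of Gram matrices of all real realizations with the squared edge lengths $l=\{l_{uv}\}$.

\begin{theorem}\label{main_t}
For every $l$, the set $\G(K,\Lambda,l)$ lies in a real affine algebraic variety of dimension one.
\end{theorem}

To deduce Theorem~\ref{theorem_main}, triangulate the faces of~$S$ in a $\Lambda$-invariant way. A flex carries the triangulation along and preserves its edge lengths. Hence $\G(S,a,b)\subset\G(K,\Lambda,l)$ for the resulting $K$ and~$l$.

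Here is the key lemma. Its proof is given in the next section.

\begin{lem}\label{lem_main}
Let $\theta_1,\theta_2,\ldots$ be realizations of~$K$ with bounded squared edge lengths. Then there exist a non-zero $\lambda\in\Lambda$ and a subsequence along which $(\lambda,\alpha)$ and $(\lambda,\beta)$ are bounded.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main_t}]
A realization is determined by $a$, $b$, and the images of finitely many vertices. So the complex realizations with the squared edge lengths~$l$ form an affine algebraic set~$X$. Let $g$ and $g'$ be any two of the three functions $g_{11},g_{12},g_{22}$. We claim that $P(g,g')=0$ on~$X$ for some non-zero polynomial~$P$.

Suppose not. By~(A), the image of $(g,g')\colon X\to\C^2$ is dense. Choose $\theta_n\in X$ with
$$
|g(\theta_n)-n|<1,\qquad |g'(\theta_n)-n^2|<1.
$$
By Lemma~\ref{lem_main}, there is a pair $(m,k)\ne(0,0)$ such that $mg_{11}+kg_{12}$ and $mg_{12}+kg_{22}$ are bounded along a subsequence. These two linear forms are independent, so some non-zero combination of them has the form $cg+c'g'$. Thus $cn+c'n^2$ is bounded along a subsequence, which is absurd.

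Replacing $P$ by its real or imaginary part, we get a non-zero real polynomial in $g,g'$ that vanishes on $\G(K,\Lambda,l)$. The three choices of the pair $g,g'$ give three such polynomials. On their common zero set any two coordinates are algebraically dependent, so this set has dimension at most one. If the dimension is smaller, add a line.
\end{proof}

\section{Proof of Lemma~\ref{lem_main}}\label{section_proof_lemma}

In this section, the oriented edges of~$\Gamma$ and the elements of~$\Lambda$ stand for the sequences of vectors given by $\theta_1,\theta_2,\ldots$, and their inner products are sequences of numbers. All operations and inequalities are understood termwise.

For $\xi\in\C^3$, put $h(\xi)=\xi_1+i\xi_2$ and call $|h(\xi)|$ the \textit{height\/} of~$\xi$.

\begin{lem}\label{lem_three}
Let $e,f,f'$ be sequences of vectors in~$\C^3$ with bounded inner squares such that $|h(f)|\le|h(e)|$ and $|h(f')|\le|h(e)|$. If $(e,f)$ and $(e,f')$ are bounded, then so is $(f,f')$.
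\end{lem}

\begin{proof}
Write $h(f)=sh(e)$ and $h(f')=s'h(e)$ with $|s|,|s'|\le1$. The vectors $\xi=f-se$ and $\eta=f'-s'e$ have bounded inner squares and lie in the plane $h=0$. On this plane the inner product reduces to $\xi_3\eta_3$. Hence $(\xi,\eta)^2=(\xi,\xi)(\eta,\eta)$ is bounded, and so is
\[
(f,f')=(\xi,\eta)+s'(e,f)+s(e,f')-ss'(e,e).\qedhere
\]
\end{proof}

The graph $\Gamma$ has finitely many edges. Passing to a subsequence, we may therefore assume that one and the same ordering of them is non-increasing in height for all~$\theta_n$. This is the subsequence required in Lemma~\ref{lem_main}. The first edge of a set in this ordering will be called its \textit{highest\/} edge.

A subgraph of~$\Gamma$ is \textit{tame\/} if $(e,f)$ is bounded for all its edges $e$ and~$f$. By a \textit{cycle\/} we mean a finite integral $1$-chain with zero boundary. Its \textit{support\/} is the subgraph formed by the edges with non-zero coefficients. A cycle in~$\Gamma$ is \textit{tame\/} if its support is.

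\begin{lem}\label{lem_merge}
Let $A$ be a real function on the cycles in~$\Gamma$ that is additive on the cycles of each tame subgraph. If $z_1,\ldots,z_N$ are tame cycles and $\sum z_j=0$, then $\sum A(z_j)=0$.
\end{lem}

\begin{proof}
We use induction on the number of edges in the union of the supports. If there are none, then every term is $A(0)=0$. Otherwise, let $e$ be the highest of these edges, and let $z_1,\ldots,z_q$ be the cycles that contain it. By Lemma~\ref{lem_three}, the union of their supports is tame. So we may replace them by the single tame cycle $z=z_1+\cdots+z_q$ without changing either sum. Since the total sum is zero and the other cycles do not contain~$e$, neither does~$z$. The number of edges has decreased.
\end{proof}

Let $\mathcal F$ be the space of all $\Q$-linear mappings from the space of complex sequences to~$\Q$ that vanish on bounded sequences. Linear functionals separate a vector from a subspace that does not contain it. Hence a sequence is bounded if and only if every $\rho\in\mathcal F$ vanishes on it. We write $\rho(\xi,\eta)$ for the value of~$\rho$ on $(\xi,\eta)$, and $\rho(G)$ for the matrix with the entries~$\rho(g_{ij})$.

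\begin{lem}\label{lem_det}
For every $\rho\in\mathcal F$, we have $\det\rho(G)=0$.
\end{lem}

\begin{proof}
For a vertex $v$ of~$K$, denote the sequence $\theta_n(v)$ by~$\theta(v)$, and put
$$
p(v)=\bigl(\rho(\theta(v),\alpha),\,\rho(\theta(v),\beta)\bigr)\in\R^2.
$$
Extend $p$ linearly to simplices. The automorphisms $T_\alpha$ and $T_\beta$ shift~$p$ by the two rows of~$\rho(G)$. By~(B), it is enough to prove that the signed areas of the triangles $p(\Delta_j)$ add up to zero. We shall do this by applying Lemma~\ref{lem_merge} to an area function.

Let $H$ be a connected subgraph of~$\Gamma$, and let $\widetilde H$ be a component of its pre-image in~$K$. It is unique up to the action of~$\Lambda$. We say that $H$ \textit{lifts\/} if the covering $\widetilde H\to H$ is one-to-one. We claim that
\begin{equation}\label{eq_line}
\text{if $H$ is tame and does not lift, then $p(\widetilde H)$ lies in a straight line.}
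\end{equation}
Indeed, $\widetilde H$ then contains a path from a vertex $v$ to $T_\lambda(v)$ for some $\lambda=m\alpha+k\beta\ne0$. Thus the vector $\lambda$ is a sum of oriented edges of~$H$. So for every edge $e$ of~$H$ the sequence $(e,\lambda)$ is bounded, and $m\rho(e,\alpha)+k\rho(e,\beta)=0$. This means that the linear function $mx+ky$ is constant on~$p(\widetilde H)$.

For a cycle $w=\sum c_{uv}[uv]$ in~$K$, let
$$
\area(w)=\frac12\sum c_{uv}\det\bigl(p(u),p(v)\bigr)
$$
be the signed area enclosed by~$p(w)$. It is additive in~$w$. Since $\partial w=0$, it does not change when $p$ is shifted by a constant vector. Therefore it is $\Lambda$-invariant, and it vanishes if $p(w)$ lies in a line.

Now let $z$ be a cycle in~$\Gamma$ with connected support. If the support lifts, let $A(z)$ be the area of a lift of~$z$; otherwise put $A(z)=0$. For an arbitrary cycle, add these values over the components of its support. Then $A$ is additive on the cycles of any tame subgraph~$H$. To check this, we may assume that $H$ is connected. If $H$ lifts, then $A(z)$ is the area of the lift of~$z$ to~$\widetilde H$, which is additive in~$z$. If it does not, then $A$ vanishes on all cycles in~$H$ by~\eqref{eq_line}.

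Let $z_j$ and $H_j$ be the images of $\partial\Delta_j$ in~$\Gamma$, as a cycle and as a subgraph. The subgraph $H_j$ is tame, because the sides $e,f,f'$ of~$\Delta_j$ satisfy $2(e,f)=(f',f')-(e,e)-(f,f)$. Moreover, $A(z_j)$ is the signed area of~$p(\Delta_j)$. This is clear if $H_j$ lifts, and otherwise both numbers are zero by~\eqref{eq_line}. Finally, $\sum z_j=0$, since $K/\Lambda$ is a closed oriented surface. Lemma~\ref{lem_merge} gives $\sum A(z_j)=0$, as required.
\end{proof}

The matrices $\rho(G)$, $\rho\in\mathcal F$, form a linear subspace of the three-dimensional space of symmetric $2\times2$ matrices over~$\Q$. The determinant is a non-degenerate quadratic form on this space. By Lemma~\ref{lem_det} it vanishes on our subspace, which therefore has dimension at most one. So the matrices $\rho(G)$ are multiples of one degenerate matrix, and they annihilate a common non-zero vector $(m,k)\in\Z^2$. For $\lambda=m\alpha+k\beta$, we get $\rho(\lambda,\alpha)=\rho(\lambda,\beta)=0$ for all $\rho\in\mathcal F$. Hence $(\lambda,\alpha)$ and $(\lambda,\beta)$ are bounded. This proves Lemma~\ref{lem_main}, and with it Theorems~\ref{main_t} and~\ref{theorem_main}.\qed

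\section{Two complements}\label{section_compl}

The topology of~$K$ was used only through the fundamental cycle of the torus and fact~(B). This gives a positive answer to \cite[Question~1.2]{GG} for a wide class of surfaces. Any $2$-periodic polyhedral surface $S$ lies in a layer between two parallel planes. Call $S$ \textit{separating\/} if the two half-spaces outside this layer lie in different components of $\R^3\setminus S$.

\begin{propos}
The conclusion of Theorem~\ref{theorem_main} holds for every separating $2$-periodic polyhedral surface.
\end{propos}

\begin{proof}
Let $K$ be a $\Lambda$-invariant triangulation of~$S$. Let $U$ be the component of $\R^3\setminus S$ that contains one of the two half-spaces. The oriented boundary of $U/\Lambda$ is a $2$-cycle $\sum c_j\Delta_j$ in $K/\Lambda$, and it is homologous in $\R^3/\Lambda\cong T^2\times\R$ to $\pm[T^2]$. Any two equivariant mappings $K\to\R^2$ with the same periods are joined by a linear homotopy. Hence, for $p$ as in~(B), this cycle is mapped to $\R^2/\langle\xi,\eta\rangle$ with degree~$\pm1$, and (B) holds with the areas weighted by~$c_j$. Replace $z_j$ by $c_jz_j$ at the end of the proof of Lemma~\ref{lem_det}. Nothing else changes.
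\end{proof}

Lemma~\ref{lem_main} also yields the relations of \cite[Proposition~4.2]{GG}, which hold for all edge lengths at once. Let $K$ again be as in section~\ref{section_notation}, and denote by~$\ell$ the collection of the squared lengths of the edges of~$\Gamma$.

\begin{propos}
There are two polynomials in $\Q[\ell][g_{11},g_{12},g_{22}]$ that vanish on all realizations and whose components of top degree in the~$g_{ij}$ do not involve~$\ell$ and are coprime.
\end{propos}

\begin{proof}
The mapping $\theta\mapsto(G,\ell)$ is given by quadratic forms over~$\Q$. So the ideal $I\subset\Q[g_{11},g_{12},g_{22},\ell]$ of relations among them is homogeneous, and by~(A) its zero set $Y$ is the closure of the image. Put $Y_0=\{G\mid(G,0)\in Y\}$.

For $G_0\in Y_0$, choose $\theta_n$ with $(G,\ell)\to(G_0,0)$. Choose $t_n\to\infty$ so slowly that the realizations $t_n\theta_n$ have bounded squared edge lengths. Lemma~\ref{lem_main}, applied to them, shows that $G_0$ annihilates a non-zero vector $(m,k)\in\Z^2$. For each $(m,k)$ this condition defines a line. Thus the complex algebraic set $Y_0$ is covered by countably many such lines, and hence by finitely many, corresponding to $(m_1,k_1),\ldots,(m_q,k_q)$. The coprime forms
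$$
F_1=g_{11}g_{22}-g_{12}^2,\qquad F_2=\prod_{j=1}^q(m_jg_{11}+k_jg_{12})
$$
vanish on~$Y_0$. By Hilbert's Nullstellensatz, $F_1^N,F_2^N\in I+(\ell)$ for some~$N$. So $I$ contains homogeneous polynomials congruent to $F_1^N$ and $F_2^N$ modulo~$(\ell)$. These are the required ones.
\end{proof}

\end{document}
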